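\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\Ad}{\operatorname{Ad}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\pr}{\operatorname{pr}}
\newcommand{\Wh}{\operatorname{Wh}}
\newcommand{\I}{\sqrt{-1}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\gk}{\mathfrak{k}}
\newcommand{\gl}{\mathfrak{l}}
\newcommand{\gm}{\mathfrak{m}}
\newcommand{\gn}{\mathfrak{n}}
\newcommand{\gp}{\mathfrak{p}}
\newcommand{\gs}{\mathfrak{s}}
\newcommand{\gz}{\mathfrak{z}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cR}{\mathcal{R}}

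\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Vector-valued quaternionic modular forms]
{Whittaker functions for quaternionic discrete series and algebraicity
of vector-valued modular forms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine explicitly the generalized Whittaker functions, with respect to the
Heisenberg parabolic subgroup, of quaternionic discrete series of arbitrary weight.
We then prove that vector-valued quaternionic cusp forms on $G_2$, $D_4$, $F_4$ and
$E_6$ have bases with algebraic Fourier coefficients, for all weights outside an
explicit strip along one wall.
\end{abstract}

\maketitle

\section*{Introduction}

Quaternionic modular forms serve as a substitute for holomorphic modular forms on
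$G_2$ and on other groups whose symmetric spaces have no complex structure. Their
Fourier coefficients are defined through explicit generalized Whittaker functions.
Such functions, and with them the arithmetic theory, have been available for scalar
weights, which form a single ray in the cone of quaternionic discrete series. This
paper deals with the whole cone. We prove two main results.
\begin{itemize}
\item For every weight and every non-trivial character of the Heisenberg group, we
find all generalized Whittaker functions of moderate growth in closed form
(\S\ref{sec:EF}).
\item On $G_2$, $D_4$, $F_4$ and $E_6$, the cusp forms of any weight outside an
explicit strip have a basis with algebraic Fourier coefficients (\S\ref{sec:alg}).
\end{itemize}

\medskip

Let $G$ be a quaternionic real simple group, not of type $C$. Its maximal compact
subgroup $K$ is an almost direct product $\mathrm{SU}(2)\cdot L$, and the
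quaternionic discrete series of Gross and Wallach \cite{GW} have minimal $K$-types
of the form $\Sym^k\boxtimes V^*$, with $V$ an irreducible representation of $L$.
The weight is called scalar when $V$ is trivial. The group $G$ has a parabolic
subgroup whose unipotent radical $N$ is a Heisenberg group. We write $M$ for the
identity component of its Levi subgroup.

Wallach \cite{W2} determined the spaces of Whittaker vectors of quaternionic discrete
series for the generic characters of $N$, and Gan, Gross and Savin \cite{GGS} used
his result to define Fourier coefficients on $G_2$. A multiplicity formula does not
compare the coefficients attached to different characters, and for this one needs
the functions themselves. Pollack \cite{P1} found them for the scalar weights on the
exceptional and the orthogonal groups. The scalar weights on $\mathrm{U}(2,n)$ were
treated by Hilado, McGlade and Yan \cite{HMY}, and the case of $\mathrm{SU}(2,1)$,
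where $V$ is always one dimensional, goes back to Koseki and Oda \cite{KO}.

Pollack conjectured that the modular forms of a given scalar weight have a basis with
algebraic Fourier coefficients. He proved this for cusp forms on $G_2$ of even weight
at least $6$ in \cite{P2}, and for cusp forms on $F_4$, $E_6$, $E_7$, $E_8$ in
\cite{P3}. The later works \cite{Na} on Fourier--Jacobi expansions and \cite{KS} on
Eisenstein series also concern scalar weights. For general $V$, the following two
problems have, to our knowledge, remained open even for $G_2$.
\begin{itemize}
\item[(a)] Find the Whittaker functions, and hence the right notion of Fourier
coefficients.
\item[(b)] Decide whether these coefficients define an algebraic structure on the
space of cusp forms.
\end{itemize}

\medskip

The obstacle in (a) is that $V$ is an arbitrary representation of a group as large
as $E_7$, so that one cannot hope to write the Schmid equations in a basis of $V$.
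We regard $V$ as an algebraic representation $\rho$ of $M$, and decompose the Lie
algebra under a subalgebra $\mathfrak{su}(2,1)$. The Schmid equations then become
four families of $V$-valued equations (Proposition \ref{prop:PDE}). Two of them
reduce to the equation of the class one Whittaker function on $\mathrm{SL}(2,\bR)$
with a shifted parameter, and the other two force the constant of integration to be
a matrix coefficient of $\rho$. (A basis-free reduction of Schmid equations to a
class one system with shifted parameters is also the technique of Hirano, Ishii and
Miyazaki \cite{HIM} for $\mathrm{GL}(4,\bR)$.) For the character of $N$ attached to
a linear form $w$, the solutions are
\[
 m\longmapsto
 \Bigl(\frac{z_w(m)}{|z_w(m)|}\Bigr)^{\Lambda_j}
 K_{\Lambda_j}\bigl(4\pi |z_w(m)|\bigr)\,\rho(m)^{-1}v
 \qquad (0\le j\le k,\ v\in V).
\]
Here $z_w$ is an explicit function on $M$, and the order of the $K$-Bessel function
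is the operator $\Lambda_j=j-\frac k2-\rho(T)$, for a certain element $T$ of the
complexified Lie algebra of $M$. See Theorem \ref{thm:EF}. In particular the Fourier
coefficients are vectors of $V$, as they are for Siegel modular forms.

\medskip

For (b), we embed $G$ in a group $G'$ of type $F_4$ or $E_8$. In \S\ref{sec:res} we
construct differential operators which turn scalar forms on $G'$ into vector-valued
forms on $G$, and we use the explicit formula to show that they preserve
algebraicity. These operators are analogues of those of Ibukiyama \cite{Ib}. The
underlying branching laws are studied in \cite{GW} and \cite{Lo}, and operators from
$E_8$ to scalar forms on $G_2$ appear in \cite{P2}. In \S\ref{sec:alg} we prove that
their images span the cusp forms on $G$. The argument is of the type introduced by
Burger and Sarnak \cite{BS} and by Harris and Li \cite{HL}. Pollack's theorem for
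the scalar weights on $G'$ then finishes the proof.

For $G_2$, the quaternionic discrete series have the minimal $K$-types
$\Sym^{n+2\ell}\boxtimes\Sym^n$ with $n\ge 0$ and $\ell\ge 2$, and we settle (b) for
all $n\geq 0$ and all $\ell\ge 8$. See Theorem \ref{thm:alg} for the other groups.
Our answer to (a) has no such restriction. For (b), the method does not reach the
remaining small values of $\ell$, it covers only a part of the representations $V$
on $E_7$, and it says nothing about non-scalar weights on $E_8$.

\section{Basic notions}

\subsection{Quaternionic groups}\label{subsec:groups}

Let $G$ be a connected real form of a connected simple complex algebraic group
$G_\bC$. Let $\theta$ be a Cartan involution, $\g=\gk\oplus\gp$ the Cartan
decomposition, and $K$ the corresponding maximal compact subgroup. We assume that
$\gk=\gs\oplus\gl$ is a sum of ideals, that $\gs_\bC$ is spanned by an
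$\mathfrak{sl}_2$-triple $(X_\beta,H_\beta,X_{-\beta})$ attached to a long root, and
that $\theta=\exp(\pi\I\ad H_\beta)$. The eigenvalues of $\ad H_\beta$ lie in
$\{0,\pm1,\pm2\}$. The eigenspaces for $\pm2$ are $\bC X_{\pm\beta}$, and
$\gp_\bC=\gp^+\oplus\gp^-$ is the sum of the eigenspaces for $\pm1$. Put
$2d=\dim\gp^+$, and let $L$ be the connected subgroup with Lie algebra $\gl$.

We exclude type $C$, where there is no real Heisenberg parabolic subgroup. Thus $\g$
is one of
\[
 \mathfrak{su}(2,n)\ (n\ge1),\quad \mathfrak{so}(4,n)\ (n\ge3),\quad
 \g_{2(2)},\quad \mathfrak f_{4(4)},\quad \mathfrak e_{6(2)},\quad
 \mathfrak e_{7(-5)},\quad \mathfrak e_{8(-24)}.
\]
Each of these contains an $\mathfrak{sl}_2$-triple $(e_+,H,e_-)$ such that
$\theta e_+=-e_-$ and $e_+$ is $G_\bC$-conjugate to $X_\beta$. We fix one. Let
$\g_i$ be the $i$-eigenspace of $\ad H$, and put
\[
 \gm=\g_0,\qquad \gn=\g_1\oplus\g_2,\qquad N=\exp\gn,\qquad Z=\exp\g_2,\qquad
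 a_y=y^H\quad(y>0).
\]
Let $M\subset G$ and $M_\bC\subset G_\bC$ be the connected subgroups with Lie
algebras $\gm$ and $\gm_\bC$, and let $\nu$ be the character by which $M_\bC$ acts
on $\bC e_+$. The group $K_M=K\cap M$ is connected, and the multiplication map
$N\times(M\times_{K_M}K)\to G$ is a diffeomorphism.

We denote by $E_{ab}$ the matrix units of size $3$, by
$\epsilon_1,\epsilon_2,\epsilon_3$ the standard basis of $\bC^3$, and by
$\epsilon_a^*$ the dual basis.

\begin{lem}\label{lem:sl3}
(i) There is an embedding $\mathfrak{sl}(3,\bC)\subset\g_\bC$ such that $\gs_\bC$ is
the upper left block,
\[
 H=E_{13}+E_{31},\qquad e_+=\tfrac{\I}{2}(E_{11}-E_{33}-E_{13}+E_{31}),
\]
and $\g\cap\mathfrak{sl}(3,\bC)$ is the algebra $\mathfrak{su}(2,1)$ of the
Hermitian form $\diag(1,1,-1)$.

\noindent (ii) For any such embedding, there are vector spaces $B^\pm$ such that
\[
 \g_\bC=\mathfrak{sl}(3,\bC)\oplus\gz\oplus(\bC^3\otimes B^-)
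 \oplus((\bC^3)^*\otimes B^+)
\]
as $\mathfrak{sl}(3,\bC)$-modules, where $\gz$ is the centralizer of
$\mathfrak{sl}(3,\bC)$.
\end{lem}

\begin{proof}
Put $X_{\pm\alpha}=\frac12(H\pm\I(e_++e_-))\in\gp_\bC$ and
$H_\alpha=-\I(e_+-e_-)$. These form a triple conjugate to $(e_+,H,e_-)$, so that
$\bC X_{\pm\alpha}$ are the $(\pm2)$-eigenspaces of $\ad H_\alpha$. Take a Cartan
subalgebra of $\gk$ containing $e_+-e_-$. It is a Cartan subalgebra of $\g$, and
$X_\alpha$ is a root vector for a long noncompact root $\alpha$. We can choose the
triple spanning $\gs_\bC$ so that $X_{\pm\beta}$ are root vectors,
$\overline{X_\beta}=-X_{-\beta}$ and $\alpha(H_\beta)=1$. Then $\beta$ and $-\alpha$
are the simple roots of a subsystem of type $A_2$, and
$(E_{12},E_{21},E_{13},E_{31})\mapsto(X_\beta,X_{-\beta},X_\alpha,X_{-\alpha})$ gives
(i). On an invariant complement of $\mathfrak{sl}(3,\bC)$, the eigenvalues of
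$E_{11}-E_{22}$ are at most $1$. The only irreducible modules with this property are
$\bC$, $\bC^3$ and $(\bC^3)^*$, and this proves (ii).
\end{proof}

We fix such an embedding and take $H_\beta=E_{11}-E_{22}$. Put
\[
 T=\diag(-\tfrac12,1,-\tfrac12),\qquad r=E_{12}+E_{32},\qquad
 \gm^+=\epsilon_2^*\otimes B^+,\qquad \gm^-=\epsilon_2\otimes B^- .
\]
The complex conjugate of $r$ is $\bar r=E_{23}-E_{21}$. Lemma \ref{lem:sl3} gives
\begin{align}
 \gp^+&=\bC E_{13}\oplus\bC E_{32}\oplus(\epsilon_2^*\otimes B^+)
   \oplus(\epsilon_1\otimes B^-),\label{eq:p}\\
 \gm_\bC&=\bC H\oplus(\bC T\oplus\gz)\oplus\gm^+\oplus\gm^-,\label{eq:m}\\
 \g_{1,\bC}&=\bC r\oplus\bC\bar r\oplus((\epsilon_3^*-\epsilon_1^*)\otimes B^+)
   \oplus((\epsilon_1+\epsilon_3)\otimes B^-).\label{eq:g1}
\end{align}
Here $\bC T\oplus\gz$ is the complexified Lie algebra of $K_M$. The element $T$ acts
on $\gm^\pm$ by $\mp1$, and complex conjugation interchanges $\gm^+$ and $\gm^-$.
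For $X=\epsilon_2^*\otimes b\in\gm^+$ and $Y=\epsilon_2\otimes b'\in\gm^-$ we have
\begin{equation}\label{eq:br}
\begin{aligned}
 [T,r]&=-\tfrac32r,& [X,r]&=0,& [Y,r]&=-(\epsilon_1+\epsilon_3)\otimes b',\\
 [T,\bar r]&=\tfrac32\bar r,& [X,\bar r]&=(\epsilon_3^*-\epsilon_1^*)\otimes b,&
 [Y,\bar r]&=0.
\end{aligned}
\end{equation}
Let $c\in G_\bC$ be the image of the matrix
\[
 \begin{pmatrix}1&0&-1\\-\frac12&0&-\frac12\\0&1&0\end{pmatrix}
 \in\mathrm{SL}(3,\bC).
\]
With $X$ and $Y$ as above, we find
\begin{equation}\label{eq:c}
\begin{aligned}
 \Ad(c)H&=-H_\beta,& \Ad(c)T&=\diag(-\tfrac12,-\tfrac12,1),\\
 \Ad(c)X&=\epsilon_3^*\otimes b,& \Ad(c)Y&=\epsilon_3\otimes b'.
\end{aligned}
\end{equation}
The last three elements lie in $\gl_\bC$. The first equality shows that
$\Ad(c)\g_{1,\bC}=\gp^-$, that $\gm_\bC=\bC H\oplus\Ad(c^{-1})\gl_\bC$, and that
$c^{-1}Lc$ lies in the kernel of $\nu$.

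\subsection{Weights and quaternionic functions}

By a \emph{weight} we mean an irreducible algebraic representation $(\rho,V)$ of
$M_\bC$ such that $\rho(H)=-k-2$ with an integer $k\ge1$. The \emph{scalar weight}
$\ell$ is $\rho=\nu^{-\ell-1}$, for which $k=2\ell$ and $\rho(T)=0$. In general we
put
\[
 \Lambda_j=j-\tfrac k2-\rho(T)\quad(0\le j\le k),\qquad
 \ell(\rho)=\tfrac k2-\max\{|t| : t\text{ is an eigenvalue of }\rho(T)\}.
\]
The matrix $T-\frac12H$ has the eigenvalues $0,\pm1$. Hence $\Lambda_j$ is
diagonalizable with integer eigenvalues, and $\ell(\rho)$ is an integer.

Let $P_k$ be the space of homogeneous polynomials of degree $k$ in
$\xi={}^t(\xi_1,\xi_2)$, with the action $(xf)(\xi)=f(x^{-1}\xi)$ of
$\mathrm{SU}(2)$. Let $\kappa\in L$ act on $V^*$ by $\rho^*(c^{-1}\kappa c)$. Since
$c^{-1}\exp(\pi\I H_\beta)c$ acts on $V^*$ by $(-1)^k$, this defines an irreducible
representation
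\[
 \tau_\rho=P_k\otimes V^*
\]
of $K$. For $X\in\gp^+$, put $X'=[E_{21},X]\in\gp^-$. A $K$-homomorphism $u$ from
$\tau_\rho$ to a $(\g_\bC,K)$-module is called a \emph{Schmid map} if
\begin{equation}\label{eq:Schmid}
 X\,u(\xi_1f\otimes\lambda)+X'u(\xi_2f\otimes\lambda)=0
 \qquad(X\in\gp^+,\ f\in P_{k-1},\ \lambda\in V^*).
\end{equation}
This says that the induced map on $\gp_\bC\otimes\tau_\rho$ kills the
$P_{k-1}$-isotypic part for $\mathrm{SU}(2)$.

A \emph{quaternionic function of weight $\rho$} is a Schmid map $u$ with values in
$C^\infty(G)$, on which $G$ acts by the right translation $R$. We write it as a
family $F=(F_0,\dots,F_k)$ of $V$-valued functions, where
$\langle\lambda,F_j\rangle=u(\xi_1^{k-j}\xi_2^j\otimes\lambda)$. The
$K$-equivariance means that
\begin{equation}\label{eq:Kact}
\begin{gathered}
 R(E_{21})F_j=-jF_{j-1},\qquad R(E_{12})F_j=-(k-j)F_{j+1},\qquad
 R(H_\beta)F_j=(2j-k)F_j,\\
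 R(A)F_j=-\rho(\Ad(c^{-1})A)F_j\qquad(A\in\gl_\bC),
\end{gathered}
\end{equation}
and \eqref{eq:Schmid} becomes
\begin{equation}\label{eq:SchmidF}
 R(X)F_j+R(X')F_{j+1}=0\qquad(X\in\gp^+,\ 0\le j\le k-1).
\end{equation}
For scalar weights this is the equation $D_\ell F=0$ of \cite{P1}, \cite{P3}.

\begin{rem}\label{rem:ds}
On the highest weight vectors for $\mathrm{SU}(2)$ in $\tau_\rho$, the two noncompact
coroots $E_{11}-E_{33}$ and $E_{33}-E_{22}$ have the eigenvalues of
$\frac k2\pm\rho(T)$. It follows from Harish-Chandra's parametrization that
$\tau_\rho$ is the minimal $K$-type of a quaternionic discrete series exactly when
$\ell(\rho)\ge d$. We have $d=2,4,7,10,16,28$ for $G_2,D_4,F_4,E_6,E_7,E_8$. This
criterion serves only to interpret our results.
\end{rem}

\subsection{Characters of the Heisenberg group}

Let $w$ be a real linear form on $\g_1$. We extend it by zero on $\g_2$ and then
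$\bC$-linearly, and we put
\[
 \chi_w(\exp A)=e^{2\pi\I w(A)}\quad(A\in\gn),\qquad
 z_w(m)=-\I\,w(\Ad(m)r)\quad(m\in M).
\]
If $\phi\in C^\infty(G)$ satisfies $\phi(ng)=\chi_w(n)\phi(g)$ for $n\in N$, then
\begin{equation}\label{eq:Nact}
 (R(A)\phi)(m)=2\pi\I\,w(\Ad(m)A)\,\phi(m)\qquad(A\in\gn_\bC,\ m\in M).
\end{equation}
Let $\Wh(\rho,w)$ be the space of quaternionic functions of weight $\rho$ with this
equivariance, and $\Wh(\rho,w)^{\rm mg}$ the subspace of functions of moderate
growth. Following \cite{P1}, we define the set of non-zero positive semi-definite
forms by
\[
 \cC=\{w\mid z_w(m)\ne0\text{ for all }m\in M\}.
\]
We fix a norm on the space of linear forms.

\begin{lem}\label{lem:pos}
(i) If $w\ne0$, then $z_w$ is not identically zero.

\noindent (ii) There is $C>0$ such that $\|w\|\le C|z_w(1)|$ for all $w\in\cC$.
\end{lem}

\begin{proof}
If $z_w=0$, then $w$ kills $r$, $\bar r$, $[\gm_\bC,r]$ and $[\gm_\bC,\bar r]$. These
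span $\g_{1,\bC}$ by \eqref{eq:g1} and \eqref{eq:br}, which proves (i).

By \eqref{eq:br}, the stabilizer of the line $\bC r$ in $\gm_\bC$ contains all the
summands of \eqref{eq:m} except $\gm^-=\overline{\gm^+}$. The sum of this stabilizer
and $\gm$ is therefore $\gm_\bC$. So the $M$-orbit $\mathcal O$ of $\bC r$ in
$\mathbb P(\g_{1,\bC})$ is open in the $M_\bC$-orbit, and is a connected complex
manifold. Each $w$ defines a holomorphic section of the hyperplane bundle on
$\mathcal O$, whose zeros correspond to those of $z_w$. If (ii) were false, there
would be a sequence of unit vectors in $\cC$ converging to some $w$ with $z_w(1)=0$.
Hurwitz's theorem would then give $z_w=0$ identically, contrary to (i).
\end{proof}

\subsection{The Bessel functions}

For $a\in\bZ$ and $z\in\bC^\times$, we put
\[
 \cK_a(z)=(z/|z|)^aK_a(4\pi|z|),
\]
where $K_a$ is the modified Bessel function of the second kind. The recurrence
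relations of $K_a$ give
\begin{equation}\label{eq:B1}
 \partial_z\cK_a=-2\pi\cK_{a-1},\qquad \partial_{\bar z}\cK_a=-2\pi\cK_{a+1},\qquad
 (z\partial_z-\bar z\partial_{\bar z})\cK_a=a\cK_a .
\end{equation}
Hence, with $\vartheta=z\partial_z+\bar z\partial_{\bar z}$, we have
\begin{equation}\label{eq:B2}
 (\vartheta-a)\cK_a=-4\pi\bar z\,\cK_{a+1},\qquad
 (\vartheta+a)\cK_a=-4\pi z\,\cK_{a-1}.
\end{equation}
The function $K_a(x)$ is positive and $O(x^{-|a|-1})$ on $x>0$, and it tends to
infinity as $x\to0$. As $x\to\infty$ we have $K_a(x)/K_0(x)\to1$. The multiples of
$K_a$ are the only solutions of $((x\partial_x)^2-a^2-x^2)\phi=0$ with polynomial
growth at infinity.

For a diagonalizable endomorphism $\Lambda$ of $V$ with integer eigenvalues, we let
$\cK_\Lambda(z)$ act by $\cK_a(z)$ on the $a$-eigenspace of $\Lambda$. This operator
is invertible.

\section{Partial differential equations}

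\subsection{The system on the Levi subgroup}

In this section we fix $\rho$ and $w$, and write $z=z_w$.

\begin{prop}\label{prop:PDE}
Restriction to $M$ identifies $\Wh(\rho,w)$ with the space of families of smooth
functions $F_0,\dots,F_k\colon M\to V$ which satisfy
\begin{equation}\label{eq:KM}
 R(A)F_j=-\rho(A)F_j\quad(A\in\gz),\qquad
 R(T)F_j=-(\rho(T)+\tfrac32\Lambda_j)F_j
\end{equation}
for $0\le j\le k$, and the following equations for $0\le j\le k-1$:
\begin{align}
 (R(H)-k-2-\Lambda_j)F_j+4\pi\bar zF_{j+1}&=0,\label{eq:A}\\
 (R(H)-k-2+\Lambda_{j+1})F_{j+1}+4\pi zF_j&=0,\label{eq:B}\\
 R(X)F_j+\bigl(\rho(X)+2\pi(R(X)\bar z)\bigr)F_{j+1}&=0\qquad(X\in\gm^+),
   \label{eq:C}\\
 R(Y)F_{j+1}+\bigl(\rho(Y)+2\pi(R(Y)z)\bigr)F_j&=0\qquad(Y\in\gm^-).\label{eq:D}
\end{align}
\end{prop}

\begin{proof}
Since $c$ centralizes $\gz$ and $T=-\frac34H_\beta-\frac12\Ad(c)T$, the conditions
\eqref{eq:KM} are the restriction of \eqref{eq:Kact} to the Lie algebra of $K_M$. As
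$K_M$ is connected, they hold exactly when $F$ extends to $G$ with the required
equivariance under $N$ and $K$. The relations \eqref{eq:Schmid} span a $K$-stable
space. It therefore suffices to impose \eqref{eq:SchmidF} at the points of $M$, for
$X$ in each summand of \eqref{eq:p}.

By \eqref{eq:Nact}, the operators $R(e_+)$, $R(r)$, $R(\bar r)$ act at the points of
$M$ as multiplication by $0$, $-2\pi z$, $2\pi\bar z$. For
$H_\alpha=E_{11}-E_{33}=\frac12H_\beta-\Ad(c)T$, we get
$R(H_\alpha)F_j=(2j-k-\Lambda_j)F_j$ from \eqref{eq:Kact}.

For $X=E_{13}=\frac12(H+H_\alpha)+\I e_+$ we have $X'=E_{23}=\bar r+E_{21}$. Thus
\eqref{eq:SchmidF} reads
\[
 \tfrac12(R(H)+2j-k-\Lambda_j)F_j+2\pi\bar zF_{j+1}-(j+1)F_j=0,
\]
which is \eqref{eq:A}. For $X=E_{32}=r-E_{12}$ we have
$X'=-E_{31}=-\frac12(H-H_\alpha)+\I e_+$, and we obtain
\[
 -2\pi zF_j+(k-j)F_{j+1}-\tfrac12(R(H)-2j-2+k+\Lambda_{j+1})F_{j+1}=0,
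\]
which is \eqref{eq:B}.

For $X=\epsilon_2^*\otimes b\in\gm^+$, the formulas \eqref{eq:br} and \eqref{eq:c}
give
\[
 X'=-\epsilon_1^*\otimes b=[X,\bar r]-\Ad(c)X.
\]
At the points of $M$, the first term acts by $2\pi(R(X)\bar z)$, by \eqref{eq:Nact}.
The term $-\Ad(c)X$ acts by $\rho(X)$, by \eqref{eq:Kact}. This gives \eqref{eq:C}.
Finally, for $X=\epsilon_1\otimes b'$, the element $Y=X'=\epsilon_2\otimes b'$ lies
in $\gm^-$, and $X=-[Y,r]-\Ad(c)Y$ acts by $2\pi(R(Y)z)+\rho(Y)$. This gives
\eqref{eq:D}.
\end{proof}

\subsection{Reduction to the Bessel equation}

On the open set $M_w=\{m\in M\mid z_w(m)\ne0\}$ we define
\begin{equation}\label{eq:W}
 W_{w,j}(m)=\cK_{\Lambda_j}(z_w(m))\,\rho(m)^{-1}\in\mathrm{GL}(V)
 \qquad(0\le j\le k).
\end{equation}

\begin{lem}\label{lem:exist}
For every $v\in V$, the functions $W_{w,j}v$ satisfy \eqref{eq:KM}--\eqref{eq:D} on
$M_w$.
\end{lem}

\begin{proof}
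We have $R(A)\rho(m)^{-1}=-\rho(A)\rho(m)^{-1}$ for $A\in\gm_\bC$. The elements of
$\gz$ kill $z$ and $\bar z$ and commute with $T$. By \eqref{eq:br}, $R(T)$ acts on
functions of $z$ as $-\frac32(z\partial_z-\bar z\partial_{\bar z})$. Hence
\eqref{eq:KM} follows from \eqref{eq:B1}. The operator $R(H)$ acts on functions of
$z$ as $\vartheta$, and $\rho(H)=-k-2$. Hence \eqref{eq:A} and \eqref{eq:B} follow
from \eqref{eq:B2}.

Let $X\in\gm^+$. Then $R(X)z=0$, and $[T,X]=-X$ gives
$\Lambda_j\rho(X)=\rho(X)\Lambda_{j+1}$. Therefore
\begin{align*}
 R(X)W_{w,j}
 &=-2\pi(R(X)\bar z)\cK_{\Lambda_{j+1}}(z)\rho(m)^{-1}
   -\cK_{\Lambda_j}(z)\rho(X)\rho(m)^{-1}\\
 &=-\bigl(2\pi(R(X)\bar z)+\rho(X)\bigr)W_{w,j+1},
\end{align*}
which is \eqref{eq:C}. For $Y\in\gm^-$ we have $R(Y)\bar z=0$ and
$\Lambda_{j+1}\rho(Y)=\rho(Y)\Lambda_j$, and the same computation gives \eqref{eq:D}.
\end{proof}

\begin{lem}\label{lem:unique}
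For $F\in\Wh(\rho,w)^{\rm mg}$, there is a locally constant function
$v\colon M_w\to V$ such that $F_j=W_{w,j}v$ on $M_w$ for all $j$.
\end{lem}

\begin{proof}
Define a smooth function on $M_w$ by $v=W_{w,0}^{-1}F_0$. Fix $m\in M_w$, and put
$\zeta=z(m)$ and $\phi_j(y)=y^{-k-2}F_j(ma_y)$. Since $z(ma_y)=y\zeta$, the equations
\eqref{eq:A} and \eqref{eq:B} with $j=0$ become
\[
 (y\partial_y-\Lambda_0)\phi_0=-4\pi y\bar\zeta\phi_1,\qquad
 (y\partial_y+\Lambda_0+1)\phi_1=-4\pi y\zeta\phi_0 .
\]
Eliminating $\phi_1$, we obtain
\[
 \bigl((y\partial_y)^2-\Lambda_0^2-(4\pi|\zeta|y)^2\bigr)\phi_0=0 .
\]
On each eigenspace of $\Lambda_0$ this is the modified Bessel equation. By the growth
condition, $\cK_{\Lambda_0}(y\zeta)^{-1}\phi_0(y)$ is independent of $y$. In other
words, $R(H)v=0$.

Now both $(F_j)$ and $(W_{w,j}v)$ satisfy \eqref{eq:A}, and they agree for $j=0$.
Since $\bar z\neq0$, they agree for all $j$. We substitute $F_j=W_{w,j}v$ in
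\eqref{eq:KM}, \eqref{eq:C} and \eqref{eq:D} with $j=0$. By Lemma \ref{lem:exist},
only the terms in which $v$ is differentiated remain:
\[
 W_{w,0}\,R(A)v=0\quad(A\in\bC T\oplus\gz\oplus\gm^+),\qquad
 W_{w,1}\,R(Y)v=0\quad(Y\in\gm^-).
\]
The operators $W_{w,j}$ are invertible. By \eqref{eq:m}, all derivatives of $v$
vanish.
\end{proof}

\section{Explicit formulas and Fourier expansions}\label{sec:EF}

\subsection{Non-trivial characters}

Our first main result is the following.

\begin{thm}\label{thm:EF}
Let $(\rho,V)$ be any weight, and let $w\ne0$.

\noindent (i) If $w\notin\cC$, then $\Wh(\rho,w)^{\rm mg}=0$.

\noindent (ii) If $w\in\cC$, then for each $v\in V$ there is a unique
$W_wv\in\Wh(\rho,w)^{\rm mg}$ such that
\[
 (W_wv)_j(m)=\cK_{j-\frac k2-\rho(T)}(z_w(m))\,\rho(m)^{-1}v
 \qquad(m\in M,\ 0\le j\le k).
\]
The map $v\mapsto W_wv$ is an isomorphism from $V$ onto $\Wh(\rho,w)^{\rm mg}$.
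\end{thm}

\begin{proof}
Let $w\notin\cC$ and $F\in\Wh(\rho,w)^{\rm mg}$. Since $M$ is connected, every
connected component of $M_w$ has a boundary point $m_0$, and $z_w(m_0)=0$. On this
component the function $v=\rho(m)\cK_{\Lambda_0}(z_w(m))^{-1}F_0(m)$ is constant by
Lemma \ref{lem:unique}, and it tends to $0$ as $m\to m_0$. Thus $F=0$ on $M_w$. The
set $M_w$ is dense by Lemma \ref{lem:pos} (i), because $z_w$ is real analytic. This
proves (i).

Let $w\in\cC$, so that $M_w=M$. In view of Proposition \ref{prop:PDE} and Lemmas
\ref{lem:exist} and \ref{lem:unique}, it remains to check that $W_wv$ has moderate
growth. Lemma \ref{lem:pos} (ii), applied to $w\circ\Ad(m)\in\cC$, gives
\begin{equation}\label{eq:lower}
 |z_w(m)|\ge C^{-1}\|w\circ\Ad(m)\|.
\end{equation}
So $|z_w|^{-1}$ has moderate growth on $M$, and the bound $K_a(x)=O(x^{-|a|-1})$
finishes the proof.
\end{proof}

\begin{rem}
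For a scalar weight, Theorem \ref{thm:EF} is Pollack's formula \cite{P1}. For $G_2$
and $\tau_\rho=\Sym^{n+2\ell}\boxtimes\Sym^n$, the $j$-th component involves the
Bessel functions of the orders $j-\ell-n,\dots,j-\ell$. One has
\[
 \cK_a(z)=\frac12\int_{z\bR_{>0}}t^a\,e^{-2\pi(z/t+\bar zt)}\,\frac{dt}t,
\]
so the formula has the shape of the Penrose transforms considered by Neitzke, Pioline
and Vandoren \cite{NPV} for scalar fields.
\end{rem}

\subsection{The trivial character}

Although it is not needed for cusp forms, we also describe the constant terms. Let
$\pr_j$ be the projection of $V$ onto $\ker\Lambda_j$ along the other eigenspaces.
The hypothesis below holds for all quaternionic discrete series unless
$\g=\mathfrak{su}(2,1)$.

\begin{prop}
Assume $\ell(\rho)\ge2$. Then $\Wh(\rho,0)$ consists of the families $(F_j)$ on $M$
of the following form.
\begin{itemize}
\item There is $v\in V$ such that $F_j(m)=\pr_j\rho(m)^{-1}v$ for $1\le j\le k-1$.
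\item $F_0$ satisfies \eqref{eq:KM}, $R(H)F_0=(k+2+\Lambda_0)F_0$ and
$\rho(\gm^-)F_0=R(\gm^+)F_0=0$.
\item $F_k$ satisfies \eqref{eq:KM}, $R(H)F_k=(k+2-\Lambda_k)F_k$ and
$\rho(\gm^+)F_k=R(\gm^-)F_k=0$.
\end{itemize}
\end{prop}

\begin{proof}
For $1\le j\le k-1$, the equations \eqref{eq:A} and \eqref{eq:B} with $z=0$ say that
$\Lambda_jF_j=0$ and $R(H)F_j=(k+2)F_j$. By the hypothesis,
$V=\bigoplus_{j=2}^{k-2}\ker\Lambda_j$, and hence $F_1=F_{k-1}=0$. Put
$\Sigma=F_2+\dots+F_{k-2}$. Summing \eqref{eq:KM}, \eqref{eq:C} and \eqref{eq:D} over
$1\le j\le k-2$, we find $R(A)\Sigma=-\rho(A)\Sigma$ for all $A\in\gm_\bC$. Thus
$\Sigma(m)=\rho(m)^{-1}v$. The equations which involve $F_0$ or $F_k$ are the stated
ones. The converse follows from $\pr_j\rho(X)=\rho(X)\pr_{j+1}$ and
$\pr_{j+1}\rho(Y)=\rho(Y)\pr_j$ for $X\in\gm^+$ and $Y\in\gm^-$.
\end{proof}

\subsection{Fourier coefficients}

Let $\Gamma\subset G$ be a discrete subgroup such that $(\Gamma\cap N)\backslash N$
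is compact. A \emph{modular form of weight $\rho$} for $\Gamma$ is a left
$\Gamma$-invariant quaternionic function of weight $\rho$ and of moderate growth. We
write $F_Z$ and $F_N$ for its averages over $(\Gamma\cap Z)\backslash Z$ and
$(\Gamma\cap N)\backslash N$.

\begin{cor}\label{cor:FE}
For a modular form $F$ of weight $\rho$, there are unique vectors $a_F(w)\in V$ such
that
\[
 F_Z=F_N+\sum_{w\in\cC}W_w\,a_F(w),
\]
with $a_F(w)=0$ unless $\chi_w$ is trivial on $\Gamma\cap N$. The series and all its
derivatives converge locally uniformly. For $\gamma\in\Gamma\cap M$ we have
$a_F(w\circ\Ad(\gamma))=\rho(\gamma)^{-1}a_F(w)$.
\end{cor}

\begin{proof}
Expand the smooth function $F_Z$ along the torus $(\Gamma\cap N)Z\backslash N$. The
term indexed by $w$ lies in $\Wh(\rho,w)^{\rm mg}$, so Theorem \ref{thm:EF} applies.
The last assertion follows from
$W_{w,j}(\gamma m)=W_{w\circ\Ad(\gamma),j}(m)\rho(\gamma)^{-1}$.
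\end{proof}

\section{Restriction operators}\label{sec:res}

\subsection{Modules generated by Schmid maps}

Let $\cM$ be the quotient of $U(\g_\bC)\otimes_{U(\gk_\bC)}\tau_\rho$ by the submodule
generated by the relations \eqref{eq:Schmid}. Schmid maps are the same as
homomorphisms from $\cM$. The following lemma is of a familiar kind (cf.\ \cite{GW}).

\begin{lem}\label{lem:module}
(i) We have $\cM=\bigoplus_{n\ge0}\cM_n$, where $\cM_n$ is a $K$-quotient of
$P_{k+n}\otimes\Sym^n(\gp^-)\otimes V^*$ and lies in the image of
$U_n(\g_\bC)\otimes\tau_\rho$. Here $U_n(\g_\bC)$ denotes the usual filtration.

\noindent (ii) A non-zero Schmid map from $\tau_\rho$ to the smooth vectors of a
unitary representation generates an irreducible closed subrepresentation. For two
such maps $u_1$ and $u_2$, there is an isomorphism $\iota$ between these
subrepresentations, which is a multiple of an isometry and satisfies
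$\iota\circ u_1=u_2$.
\end{lem}

\begin{proof}
Filter $\cM$ by the images of $U_n(\g_\bC)\otimes\tau_\rho$. The $n$-th graded piece
is a quotient of $\gp_\bC^{\otimes n}\otimes\tau_\rho$. In it, the factors $\gp_\bC$
commute, and \eqref{eq:Schmid} holds between each of them and $\tau_\rho$. Write
$\gp_\bC\simeq\bC^2\otimes\gp^-$ and $P_k\simeq\Sym^k\bC^2$. The relation
\eqref{eq:Schmid} symmetrizes one factor $\bC^2$ with $\Sym^k\bC^2$. Since $k\ge1$,
these relations together symmetrize all the $n+k$ factors $\bC^2$. So the graded
piece is a quotient of $P_{k+n}\otimes\Sym^n(\gp^-)\otimes V^*$. Taking for $\cM_n$
the $P_{k+n}$-isotypic part of $\cM$, we get (i).

By (i), $\cM$ is admissible and contains its generating $K$-type $\tau_\rho$ at most
once. Hence it has at most one maximal proper submodule. A non-zero unitary quotient
is semisimple and is generated by a $K$-type of multiplicity one, so it is the
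irreducible quotient. Now (ii) follows from Harish-Chandra's correspondence between
irreducible unitary representations and their $(\g_\bC,K)$-modules.
\end{proof}

By (i), the center of $U(\g_\bC)$ acts on $\cM$ by scalars. Hence quaternionic
functions are real analytic, and modular forms are automorphic forms in the usual
sense.

\subsection{Construction of the operators}\label{subsec:R}

Let $G\subset G'$ be two groups as in \S\ref{subsec:groups}, with compatible Cartan
involutions, the same $\gs$ and the same triple $(e_+,H,e_-)$. We mark the objects
attached to $G'$ by a prime. We use the embedding $\mathfrak{sl}(3,\bC)\subset\g_\bC$
for both groups, so that $T$, $r$, $c$ and $Z$ are common to them. Put
\[
 \cQ=\g'_{1,\bC}/\g_{1,\bC}.
\]

Let $\ell\ge d'$ be an integer, and let $\tau'=P_{2\ell}$ be the $K'$-type of the
scalar weight $\ell$. Choose a system of positive roots of $\g'_\bC$ with highest
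root $\beta$, and let $\delta$ be its half sum. By \cite[\S5]{GW}, the group $G'$ has
a discrete series representation $\Pi'$ with infinitesimal character
$\delta+(\ell-d')\beta$ and with $K'$-finite part
\[
 \bigoplus_{n\ge0}P_{2\ell+n}\otimes\Sym^n(\gp'^-).
\]
As $P_{2\ell-1}$ does not occur, the inclusion of $\tau'$ is a Schmid map. Comparing
with Lemma \ref{lem:module} (i), we see that this $K'$-finite part is the module
$\cM'=\bigoplus\cM'_n$ attached to the scalar weight $\ell$.

From now on we assume that the weight $\rho$ of $G$ satisfies
\begin{equation}\label{eq:cond}
 \rho^*\ \text{ occurs in }\ \nu^{\ell+1}\otimes\Sym^n(\cQ)
\end{equation}
for some $n\ge0$. The action of $H$ shows that $k=2\ell+n$.

\begin{lem}\label{lem:u}
There is a non-zero Schmid map $u\colon\tau_\rho\to\cM'$ for $G$, with image in
$\cM'_n$.
\end{lem}

\begin{proof}
The projection of $\gp_\bC\cM'_{n-1}$ to $\cM'_n$ is
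$P_k\otimes\gp^-\Sym^{n-1}(\gp'^-)$, as one sees in the graded module. (It is zero if
$n=0$.) Its orthogonal complement $\cH$ in $\cM'_n$ is isomorphic to
$P_k\otimes\Sym^n(\gp'^-/\gp^-)$ as a $K$-module. Since $\Ad(c)$ carries $\cQ$ to
$\gp'^-/\gp^-$, the assumption \eqref{eq:cond} gives an embedding
$u\colon\tau_\rho\to\cH$. The elements of $\gp$ act by skew-Hermitian operators, so
$\gp_\bC\cH$ is orthogonal to $\cM'_{n-1}$. This space is the whole
$P_{k-1}$-isotypic part of $\cM'$. Hence $u$ is a Schmid map.
\end{proof}

A quaternionic function $F'$ of scalar weight $\ell$ on $G'$ extends to a
homomorphism $\cM'\to C^\infty(G')$. We compose it with $u$ and restrict the
resulting functions to $G$. This gives a quaternionic function of weight $\rho$ on
$G$, which we denote by $\cR F'$. The operator $\cR$ is a left invariant differential
operator followed by restriction.

\subsection{The action on Whittaker functions}

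Suppose now that the two groups, $\theta$, $\gs$ and $(e_+,H,e_-)$ are defined over
$\Qb\cap\bR$. The construction in Lemma \ref{lem:sl3} can then be carried out over
$\Qb$. We fix a model $V(\Qb)$ of the algebraic representation $\rho$. The modules
$\tau_\rho$ and $\cM'$ are defined over $\Qb$, and the Schmid maps
$\tau_\rho\to\cM'_n$ are the solutions of linear equations with algebraic
coefficients. We may and do take $u$ defined over $\Qb$.

\begin{prop}\label{prop:RW}
(i) The restriction $w'\mapsto w'|_{\g_1}$ maps $\cC'$ to $\cC$, and its fibers are
bounded.

\noindent (ii) Let $w'\in\cC'$ be defined over $\Qb$, and put $w=w'|_{\g_1}$. Let
$W'_{w'}$ be the function of Theorem \ref{thm:EF} for $G'$, the scalar weight $\ell$
and $v=1$. Then there is $q(w')\in V(\Qb)$ such that
\[
 \cR W'_{w'}=\pi^n\,W_w\,q(w').
\]
\end{prop}

\begin{proof}
Since $r\in\g_{1,\bC}$, we have $z_{w'}|_M=z_w$. So (i) follows from Lemma
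\ref{lem:pos} (ii) for $G'$.

We have $\g'=\gn'+\gm'+\gk'$. By Lemma \ref{lem:module} (i) and the
Poincar\'e--Birkhoff--Witt theorem, $(\cR F')_j$ is a linear combination, with
coefficients in $V(\Qb)$, of functions
\[
 R(A_1\cdots A_aB_1\cdots B_b)F'_h\qquad
 (A_1,\dots,A_a\in\gn'(\Qb),\ B_1,\dots,B_b\in\gm'(\Qb),\ a+b\le n).
\]
Take $F'=W'_{w'}$, so that $F'_h=\nu^{\ell+1}\cK_{h-\ell}(z_{w'})$ on $M'$. We
evaluate the derivatives by \eqref{eq:Nact} and \eqref{eq:B1}. It follows that
$(\cR W'_{w'})_j(m)$, for $m\in M$, is a linear combination with coefficients in
$V(\Qb)$ of terms
\[
 \pi^t\,\nu(m)^{\ell+1}\,\cK_s(z_w(m))\prod_{i=1}^tw'(\Ad(m)C_i)
 \qquad(s\in\bZ,\ 0\le t\le n,\ C_i\in\g'_1(\Qb)).
\]
These have moderate growth by \eqref{eq:lower}. Theorem \ref{thm:EF} therefore gives
$\cR W'_{w'}=W_wv$ for some $v\in V$. Put $\zeta=z_w(1)\in\Qb^\times$, and compare the
components with $j=0$ at $m=a_y$. We get a finite sum
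\[
 y^{2\ell+n+2}\,\cK_{\Lambda_0}(y\zeta)\,v
 =y^{2\ell+2}\sum_{s}\sum_{t=0}^n(\pi y)^t\,\cK_s(y\zeta)\,v_{s,t},
 \qquad v_{s,t}\in V(\Qb).
\]
We divide by $y^{2\ell+n+2}K_0(4\pi|\zeta|y)$ and let $y\to\infty$. The result is
\[
 (\zeta/|\zeta|)^{\Lambda_0}v=\pi^n\sum_s(\zeta/|\zeta|)^sv_{s,n}.
\]
Hence $\pi^{-n}v\in V(\Qb)$.
\end{proof}

\section{Algebraicity of Fourier coefficients}\label{sec:alg}

\subsection{Rational groups and the main result}

We use the Lie algebras $\g(J)$ over $\bQ$ attached to cubic norm structures $J$ with
positive definite trace form (\cite[\S4]{P1}, \cite[\S2]{P3}). Let $\bG$ be the simply
connected group with Lie algebra $\g(J)$, and put $G=\bG(\bR)$. It comes with the data
of \S\ref{subsec:groups}. These data are defined over $\Qb\cap\bR$, the triple
$(e_+,H,e_-)$ is rational, and they are compatible with inclusions $J\subset J'$.

Let $H_3(C)$ be the space of Hermitian matrices of size $3$ over $C$. We write $C_i$
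for any composition algebra over $\bQ$ of dimension $i$ with positive definite norm.
Each of them embeds in $C_8$. We consider the following pairs $\bG\subset\bG'$.
\[
\begin{array}{cc|cc|c|c|c}
 J&\bG&J'&\bG'&[\gm_\bC,\gm_\bC]&\cQ&d'\\ \hline
 \bQ&G_2&H_3(\bQ)&F_4&\mathfrak{sl}_2&(\bC^2)^{\oplus5}&7\\
 \bQ^3&D_4&H_3(\bQ)&F_4&\mathfrak{sl}_2^{\oplus3}&\bC^2\oplus\bC^2\oplus\bC^2&7\\
 H_3(\bQ)&F_4&H_3(C_8)&E_8&\mathfrak{sp}_6&(\bC^6)^{\oplus7}&28\\
 H_3(C_2)&E_6&H_3(C_8)&E_8&\mathfrak{sl}_6&(\bC^6\oplus(\bC^6)^*)^{\oplus3}&28\\
 H_3(C_4)&E_7&H_3(C_8)&E_8&\mathfrak{so}_{12}&(\bC^{12})^{\oplus2}&28
\end{array}
\]
The column $\cQ$ records the standard branching rules for $\g'_{1,\bC}$, which has
dimension $14$ or $56$. In the second row, the summands are the standard
representations of the three factors.

For a congruence subgroup $\Gamma=\bG(\bQ)\cap U$, with $U\subset\bG(\mathbb A_f)$
open and compact, let $S_\rho(\Gamma)$ be the finite dimensional space of cuspidal
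modular forms of weight $\rho$. For $\gamma\in\bG(\bQ)$ put
$F^\gamma(g)=F(\gamma g)$. We define
\[
 S_\rho(\Gamma,\Qb)=\{F\in S_\rho(\Gamma)\mid
 a_{F^\gamma}(w)\in V(\Qb)\text{ for all }\gamma\in\bG(\bQ),\ w\in\cC\}.
\]
For the scalar weight $\ell$ we write $S_\ell$ in place of $S_\rho$. Our second main
result is the following.

\begin{thm}\label{thm:alg}
Let $\bG$ be one of the groups in the table, and let $\rho$ be a weight. Assume that
one of the following holds.
\begin{itemize}
\item $\bG$ is of type $G_2$ or $D_4$, and $\ell(\rho)\ge8$.
\item $\bG$ is of type $F_4$ or $E_6$, and $\ell(\rho)\ge29$.
\item $\bG$ is of type $E_7$, $\ell(\rho)\ge29$, and the highest weight of $\rho$ on
$\mathfrak{so}_{12}$ has the form $(\lambda_1,\lambda_2,0,0,0,0)$.
\end{itemize}
Then, for every congruence subgroup $\Gamma$, we have
\[
 S_\rho(\Gamma)=S_\rho(\Gamma,\Qb)\otimes_{\Qb}\bC .
\]
\end{thm}

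The rest of the paper is the proof of this theorem. We put $\ell=\ell(\rho)$ and
$n=k-2\ell$. In every case the hypothesis gives $\ell>d'$.

\begin{lem}
The weight $\rho$ satisfies \eqref{eq:cond}.
\end{lem}

\begin{proof}
We have $\gm_\bC=\bC H\oplus[\gm_\bC,\gm_\bC]$, and $T$ lies in the second summand
because it commutes with $e_+$. Choose a Borel subalgebra for which $T$ is dominant.
By \eqref{eq:g1}, the eigenvalues of $T$ on $\cQ$ are $\pm\frac12$. On each
irreducible summand $A$ of $\cQ$ they have equal multiplicities, since the trace is
zero.

Let $\varpi$ be a fundamental weight; for $\mathfrak{so}_{12}$ we take only the first
two. By the table, $\varpi$ is the highest weight of $\bigwedge^iA$ for some summand
$A$ which occurs at least $i$ times in $\cQ$, with $2i\le\dim A$. Thus
$\varpi(T)=i/2$, and $\bigwedge^iA\subset\Sym^i(A\otimes\bC^i)\subset\Sym^i(\cQ)$.

Let $\lambda$ be the highest weight of $\rho^*$ on $[\gm_\bC,\gm_\bC]$. Multiplying
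highest weight vectors, we find that this representation of $[\gm_\bC,\gm_\bC]$ occurs
in $\Sym^{2\lambda(T)}(\cQ)$. There the eigenvalues of $T$ have absolute value at most
$\lambda(T)$. Hence $2\lambda(T)=n$ by the definition of $\ell(\rho)$. Finally, $H$
acts by $k+2$ both on $V^*$ and on $\nu^{\ell+1}\otimes\Sym^n(\cQ)$.
\end{proof}

So the operator $\cR$ of \S\ref{sec:res} is defined.

\subsection{Results used in the proof}

We need the following three theorems.

\smallskip
\noindent\textbf{(P)} (Pollack \cite[Theorem 1.1]{P3}.) \emph{For $\bG'$ of type $F_4$
or $E_8$ as above, any $\ell\geq1$ and any congruence subgroup $\Gamma'$, the space
$S_\ell(\Gamma')$ is spanned by $S_\ell(\Gamma',\Qb)$.}

\smallskip
In \cite{P3} this is stated for adelic forms of all levels together. Strong
approximation translates it into our setting, and averaging over $\Gamma'$ gives the
statement at a fixed level. The coefficients in \cite{P3} are taken with respect to
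the functions $W_{2\pi w}$ of \cite[\S3.2]{P3}, which are proportional to ours by
Theorem \ref{thm:EF}. In both formulas, the component along the $K_{M'}$-fixed line,
evaluated at $a_y$, is a constant independent of $w$ times $y^{2\ell+2}K_0(by)$ for
some $b>0$. Letting $y\to0$, we see that the factor of proportionality is independent
of $w$. So it does not affect the statement.

\smallskip
\noindent\textbf{(W)} (Wallach \cite{W1}.) \emph{A square integrable automorphic form
on an arithmetic quotient of a semisimple group is cuspidal if it generates a tempered
representation.}

\smallskip
\noindent\textbf{(D)} (Parthasarathy's Dirac inequality \cite{Pa}.) \emph{Write
$\delta=\delta_c+\delta_n$ for the compact and the noncompact parts of $\delta$. Let
$\sigma$ be an irreducible unitary representation of $G'$, on which the Casimir
element $\Omega$ acts by $\Omega_\sigma$. If $\sigma$ contains a $K'$-type of highest
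weight $\mu$, and if $\mu-\delta_n$ is dominant for $\gk'$, then
$\Omega_\sigma+|\delta|^2\le|\mu-\delta_n+\delta_c|^2$.}

\smallskip
We normalize the invariant form by $|\beta|^2=2$, and put $\Omega_0=\Omega_{\Pi'}$.

\subsection{Surjectivity of the restriction}

\begin{lem}\label{lem:gap}
If an irreducible unitary representation $\sigma\not\simeq\Pi'$ of $G'$ contains
$\tau'$, then $\Omega_\sigma\le\Omega_0-2$.
\end{lem}

\begin{proof}
In types $F_4$ and $E_8$ there is a unique noncompact simple root $\alpha_0$. It is
long, $\langle\beta,\alpha_0\rangle=1$, and $\gp'^-$ is irreducible under $L'$ with
highest weight vector of weight $-\alpha_0$. The roots in $\gp'^+$ come in pairs with
sum $\beta$, so $\delta_n=d'\beta/2$.

By Lemma \ref{lem:module} (ii), an embedding $\tau'\to\sigma$ is not a Schmid map.
Hence $\sigma$ contains the $K'$-type $P_{2\ell-1}\otimes\gp'^-$, whose highest weight
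is $\mu=\ell\beta-\alpha_0$. The weight $\mu-\delta_n$ is dominant for $\gk'$, because
$2\ell-1-d'\ge0$. Put $\lambda=\delta+(\ell-d')\beta$. Then
$\mu-\delta_n+\delta_c=\lambda-\alpha_0$ and
$\langle\lambda,\alpha_0\rangle=\ell-d'+1$. By (D),
\[
 \Omega_\sigma\le|\lambda-\alpha_0|^2-|\delta|^2=\Omega_0-2(\ell-d')\le\Omega_0-2.
 \qedhere
\]
\end{proof}

\begin{lem}\label{lem:ext}
(i) The closed $G$-subrepresentation $\Pi\subset\Pi'$ generated by $u(\tau_\rho)$ is
irreducible and square integrable.

\noindent (ii) For every $F\in S_\rho(\Gamma)$, there is a quaternionic function
$\Phi$ of scalar weight $\ell$ on $G'$ such that $\cR\Phi=F$, and such that the
components of $\Phi$ are smooth vectors of $L^2(\Gamma\backslash G')$.
\end{lem}

\begin{proof}
The representation $\Pi$ is irreducible by Lemma \ref{lem:module} (ii). Let
$p\colon\Pi'\to\Pi$ be the orthogonal projection, and fix $0\ne x_0\in\Pi$. The Schur
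orthogonality relations for $\Pi'$ give $C_1>0$ such that, for all $x\in\Pi'$,
\[
 C_1\|x\|^2=\int_{G'}|\langle\Pi'(g)x,x_0\rangle|^2dg
 =\int_{G\backslash G'}\int_G|\langle\Pi(h)p\,\Pi'(g)x,x_0\rangle|^2\,dh\,dg .
\]
For $x=x_0$, the vector $p\,\Pi'(g)x$ is non-zero for $g$ near $1$, and the inner
integral is finite for almost all $g$. So $\Pi$ has a non-zero square integrable matrix
coefficient, which proves (i). The orthogonality relations for $\Pi$ now give
\begin{equation}\label{eq:L2}
 \int_{G\backslash G'}\|p\,\Pi'(g)x\|^2\,dg=C_2\|x\|^2\qquad(x\in\Pi')
\end{equation}
with a constant $C_2>0$.

Let $0\ne F\in S_\rho(\Gamma)$, regarded as a Schmid map to the smooth vectors of
$L^2(\Gamma\backslash G)$. Lemma \ref{lem:module} (ii) gives an equivariant multiple
of an isometry $\iota\colon\Pi\to L^2(\Gamma\backslash G)$ with $\iota\circ u=F$. The
map $x\mapsto(\iota px)(1)$ is a continuous $\Gamma$-invariant linear form on the
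smooth vectors of $\Pi'$. For a smooth vector $x$, we thus get a smooth function
\[
 \phi_x(g)=(\iota p\,\Pi'(g)x)(1)
\]
on $\Gamma\backslash G'$, which satisfies $\phi_x(hg)=(\iota p\,\Pi'(g)x)(h)$ for
$h\in G$. By \eqref{eq:L2}, $x\mapsto\phi_x$ extends to a bounded equivariant map
$\Pi'\to L^2(\Gamma\backslash G')$. Let $\Phi$ be its restriction to $\tau'$. For
$x\in u(\tau_\rho)$ we have $\phi_x|_G=\iota x$, and this says that $\cR\Phi=F$.
\end{proof}

\begin{prop}\label{prop:surj}
We have
\[
 S_\rho(\Gamma)=\sum_{\Gamma'}\cR\,S_\ell(\Gamma'),
\]
where $\Gamma'$ runs over the congruence subgroups of $\bG'(\bQ)$ which contain
$\Gamma$.
\end{prop}

\begin{proof}
Let $F'\in S_\ell(\Gamma')$. All right derivatives of $F'$ are bounded. So $\cR F'$ is
a Schmid map to the smooth vectors of $L^2(\Gamma\backslash G)$. If it is non-zero, it
generates a copy of $\Pi$ by Lemma \ref{lem:module} (ii), and it is cuspidal by Lemma
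\ref{lem:ext} (i) and (W). Hence the right hand side is a subspace $S$ of
$S_\rho(\Gamma)$.

Write $\Gamma=\bG(\bQ)\cap U$. The compact group $U$ lies in an open compact subgroup
of $\bG'(\mathbb A_f)$. Take a decreasing sequence $U'_i$ of open normal subgroups of
the latter with trivial intersection, and put $\Gamma'_i=\bG'(\bQ)\cap UU'_i$. These
groups decrease and $\bigcap_i\Gamma'_i=\Gamma$. For a compact set $D\subset G'$, only
finitely many $\gamma\in\Gamma'_1$ satisfy $\gamma D\cap D\neq\emptyset$. Therefore any
compact subset of $\Gamma\backslash G'$ maps injectively to $\Gamma'_i\backslash G'$
for large $i$.

Let $F\in S_\rho(\Gamma)$, and let $\Phi$ be as in Lemma \ref{lem:ext} (ii). Fix a
relatively compact open neighborhood $D$ of $1$ in $G'$, and let $\varepsilon>0$. We
measure linear maps on $\tau'$ by the Hilbert--Schmidt norm. The space
$C_c^\infty(\Gamma\backslash G')$ is invariant and dense in
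$L^2(\Gamma\backslash G')$, so it is dense in the Fr\'echet space of smooth vectors
\cite{Po}. Approximating $\Phi$ and averaging over $K'$, we obtain a $K'$-homomorphism
$f\colon\tau'\to C_c^\infty(\Gamma\backslash G')$ such that
\[
 \|f-\Phi\|<\varepsilon,\qquad\|(\Omega-\Omega_0)f\|<\varepsilon .
\]
Choose $\Gamma'=\Gamma'_i$ so that the union of the support of $f$ and the image of
$\overline D$ maps injectively to $\Gamma'\backslash G'$. Let $f'$ be the push-forward
of $f$. Then $f'=f$ on $D$, and $\|(\Omega-\Omega_0)f'\|<\varepsilon$ in
$L^2(\Gamma'\backslash G')$.

Let $F'_\varepsilon$ be the composite of $f'$ with the orthogonal projection onto the
$\Pi'$-isotypic subspace of $L^2(\Gamma'\backslash G')$. It is a Schmid map, and it
belongs to $S_\ell(\Gamma')$ by (W). The difference $f'-F'_\varepsilon$ takes values in
the $\tau'$-isotypic vectors of the orthogonal complement of this subspace. We decompose
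the complement into a direct integral of irreducible representations, and apply Lemma
\ref{lem:gap}. This gives
\[
 2\|f'-F'_\varepsilon\|\le\|(\Omega-\Omega_0)(f'-F'_\varepsilon)\|
 =\|(\Omega-\Omega_0)f'\|<\varepsilon .
\]
The maps $D\to\Gamma\backslash G'$ and $D\to\Gamma'\backslash G'$ have the same fibers,
whose cardinalities are bounded in terms of $D$ and $\Gamma$ only. It follows that
$F'_\varepsilon\to\Phi$ in $L^2(D)$ as $\varepsilon\to0$.

Let $\Omega_{K'}$ be the Casimir element of $\gk'$. The components of
$F'_\varepsilon-\Phi$ are eigenfunctions of the elliptic operator $\Omega-2\Omega_{K'}$,
with an eigenvalue independent of $\varepsilon$. By the interior elliptic estimates, all
their derivatives tend to zero locally uniformly on $D$. Hence
$\cR F'_\varepsilon\to\cR\Phi=F$ pointwise on $D\cap G$. Since $S$ is finite dimensional,
$F$ agrees on $D\cap G$ with an element of $S$. Both functions are real analytic, so
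$F\in S$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:alg}}

By Proposition \ref{prop:surj} and (P), the space $S_\rho(\Gamma)$ is spanned by the
forms
\[
 F=\pi^{-n}\cR F'\qquad(F'\in S_\ell(\Gamma',\Qb),\ \Gamma'\supset\Gamma).
\]
The operator $\cR$ commutes with left translations by $G$, and in particular with
averaging over $Z$. For $\gamma\in\bG(\bQ)$, we apply it term by term to the expansion of
$(F'^\gamma)_Z$ in Corollary \ref{cor:FE}. Proposition \ref{prop:RW} (ii) gives
\[
 a_{F^\gamma}(w)=\sum_{w'\in\cC',\ w'|_{\g_1}=w}a_{F'^\gamma}(w')\,q(w').
\]
Here $w'$ runs through a lattice of rational linear forms, and it is bounded by
Proposition \ref{prop:RW} (i). The sum is therefore finite, and it lies in $V(\Qb)$. This
proves that $S_\rho(\Gamma,\Qb)$ spans $S_\rho(\Gamma)$.

It remains to see that elements of $S_\rho(\Gamma,\Qb)$ which are linearly independent
over $\Qb$ are linearly independent over $\bC$. For this it suffices to know that a cusp
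form $F$ vanishes when all the $a_{F^\gamma}(w)$ vanish, that is, when $(F^\gamma)_Z=0$
for all $\gamma\in\bG(\bQ)$. We argue as in \cite[\S8]{GGS}. The group $\bG$ contains a
split $\mathrm{SL}_3$ over $\bQ$ having $Z$ as a root subgroup. So $Z$ lies in a two
dimensional vector group $Z_2$, all of whose rational lines are conjugate to $Z$ under
$\mathrm{SL}_3(\bQ)$. Every character of $(\Gamma\cap Z_2)\backslash Z_2$ is trivial on
one of these lines. Hence all Fourier coefficients of $F$ along $Z_2$ vanish, and $F=0$.
\qed

\end{document}
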